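\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\n}{\nabla}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Optimal estimates for the biharmonic heat kernel]{Optimal estimates for the biharmonic heat kernel on complete Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove two-sided Li-Yau type estimates for the biharmonic heat kernel, and for the kernel of $e^{-t(-\Delta)^m}$ for every $m\geq 2$, on complete manifolds with nonnegative Ricci curvature. No volume assumption is made, the constant in the exponential is exactly the Euclidean one, and the polynomial factors are shown to be optimal on both sides. The upper estimate has a version without curvature assumptions. We also find the exact order of the kernel as $t\to0$ at any two distinct points of any complete manifold. This gives a Varadhan type formula and shows that the kernel always changes sign infinitely often.
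\end{abstract}

\maketitle

\section{Introduction}

The estimates of Li and Yau \cite{LY} describe the heat kernel of a manifold with nonnegative Ricci curvature in terms of distance and volume. This article gives the optimal form of such estimates for the biharmonic heat equation, and more generally for
\begin{equation}\label{eq}
\partial_t u+(-\Delta)^m u=0,\qquad m=2,3,\dots
\end{equation}
Throughout, $M$ is a connected complete Riemannian manifold without boundary, of dimension $n\geq2$. We write $b(p,q,t)$ for the kernel of $e^{-t(-\Delta)^m}$, $H(p,q,t)$ for the heat kernel, $V_p(r)$ for the volume of $B(p,r)$, and $d=d(p,q)$.

For $m=2$ and noncompact $M$ with $Ric\geq0$, F. He \cite[Theorem 1.1]{He} proved
\begin{equation}\label{He}
|b(p,q,t)|\leq \frac{C\,\Psi_p(t)\Psi_q(t)}{\sqrt{V_p(t^{1/4})V_q(t^{1/4})}}\,e^{-c(n)d^{4/3}/t^{1/3}},
\end{equation}
where $c(n)>0$ is unspecified, and the factors $\Psi$ are unbounded unless $M$ has maximal volume growth. These factors can be removed by standard finite propagation speed arguments \cite{CGT}, so the main question is the true rate of decay. Put
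\[
\theta=\frac{(m-1)\pi}{2m-1},\qquad \sigma=(2m-1)(2m)^{-\frac{2m}{2m-1}}\cos\theta,\qquad
\Lambda=\Big(\frac{d^{2m}}{t}\Big)^{\frac1{2m-1}}.
\]
On $\R^n$ the rate is $e^{-\sigma\Lambda}$, by the asymptotics of Evgrafov and Postnikov \cite{EP}; see \cite{Ti} for variable coefficients. Upper bounds with $\sigma-\epsilon$ in place of $\sigma$ were obtained by Barbatis and Davies \cite{BD} in the Euclidean setting, and by Dungey \cite{Du} for powers of a second order operator on spaces with uniform polynomial volume growth. A recent account is given in \cite{BK}. For the heat kernel, the upper bound with the exact constant and the best polynomial factor is due to Sikora \cite{Si}.

Our estimates use volumes at a scale $r$ smaller than $t^{1/2m}$. Let
\[
r=\Big(\frac{t}{1+\Lambda}\Big)^{\frac1{2m}},\qquad
\EE(p,q,t)=\frac{e^{-\sigma\Lambda}}{\sqrt{V_p(r)V_q(r)}}.
\]
Since $b$ oscillates, the lower bound is a statement about the size of the oscillation.

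\begin{thm}\label{main}
Suppose $Ric\geq0$ on $M$.

(i) For all $p,q\in M$ and $t>0$,
\begin{equation}\label{upper}
|b(p,q,t)|\leq C(n,m)(1+\Lambda)^{-\frac12}\EE(p,q,t)
\leq \frac{C(n,m)(1+\Lambda)^{\frac{n-m}{2m}}}{\sqrt{V_p(t^{\frac1{2m}})V_q(t^{\frac1{2m}})}}\,e^{-\sigma\Lambda}.
\end{equation}

(ii) For every $\epsilon>0$ there is $Q=Q(n,m,\epsilon)>1$ with the following property. If $0<T\leq d(p,q)^{2m}/Q$, then each of the two inequalities
\begin{equation}\label{lower}
\pm\, b(p,q,t)\geq \Lambda^{-\frac n2-\epsilon}\,\EE(p,q,t)
\end{equation}
holds for some $t\in[T/Q,T]$.
\end{thm}

For the biharmonic heat kernel, (\ref{He}) is thus replaced by
\[
|b(p,q,t)|\leq\frac{C(n)\,(1+d/t^{1/4})^{\frac{n-2}3}}{\sqrt{V_p(t^{1/4})V_q(t^{1/4})}}
\exp\Big(-\frac{3\sqrt[3]2}{16}\,\frac{d^{4/3}}{t^{1/3}}\Big).
\]
Neither part of Theorem \ref{main} can be improved: the powers in (\ref{upper}) are attained, and (\ref{lower}) is false for $\epsilon=0$, even with a small constant factor.

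\begin{thm}\label{optimal}
Let $n,m\geq2$. Among noncompact $n$-manifolds with nonnegative sectional curvature and maximal volume growth, the following hold.

(i) There are $M$ and $p\neq q$ such that $\limsup_{t\to0}\Lambda^{1/2}|b|/\EE>0$.

(ii) For any $Q>1$ and $\delta>0$ there are $M$, $p\neq q$ and $0<T\leq d^{2m}/Q$ such that $|b|\leq\delta\Lambda^{-n/2}\EE$ for all $t\in[T/Q,T]$.
\end{thm}

\begin{rem}
For fixed $p\neq q$, the two bounds in (\ref{upper}) are comparable as $t\to0$. Hence the estimate $|b|\leq Ce^{-\sigma\Lambda}/\sqrt{V_p(t^{1/2m})V_q(t^{1/2m})}$, with no polynomial factor, holds on all $n$-manifolds with $Ric\geq0$ if and only if $n\leq m$. Also, (\ref{upper}) and volume doubling give $\int_M|b(p,y,t)|dy\leq C(n,m)$, so the $L^\infty$ estimate \cite[Corollary 1.5]{He} does not need maximal volume growth.
\end{rem}

The upper bound is a special case of an estimate valid on every complete manifold. Define
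\[
J_p(\delta)=\frac1{(n-1)!}\int_0^\infty s^{n-1}e^{-s}H(p,p,\delta^2s)\,ds .
\]

\begin{thm}\label{general}
On any complete $M$, for all $p,q\in M$ and $t>0$,
\[
|b(p,q,t)|\leq C(n,m)(1+\Lambda)^{-\frac12}e^{-\sigma\Lambda}\sqrt{J_p(r)J_q(r)}.
\]
In particular, if $0<\rho\leq\infty$ and $Ric\geq-\rho^{-2}$ on $B(p,4\rho)\cup B(q,4\rho)$, then
\[
|b(p,q,t)|\leq\frac{C(n,m)(1+\Lambda)^{-\frac12}e^{-\sigma\Lambda}}{\sqrt{V_p(\min\{r,\rho\})V_q(\min\{r,\rho\})}}\qquad\text{for all }t>0.
\]
\end{thm}

In contrast with the estimates of \cite[Section 5]{He}, this needs no noncollapsing, no restriction on $t$, and no information on the curvature away from $p$ and $q$.

Finally we determine the order of $b$ at a given pair $p\neq q$, which may lie in each other's cut locus. It is governed by the volume of the set of points that almost lie on a minimizing geodesic. Let
\[
\ex(z)=d(p,z)+d(z,q)-d,\qquad \mathcal A=\{z: d/3\leq d(p,z)\leq 2d/3\},
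\]
\[
I(\tau)=\int_{\mathcal A}e^{-\tau \ex(z)/d}\,dz .
\]

\begin{thm}\label{exact}
Let $M$ be any complete manifold, $p\neq q$, and $\gamma=\frac{2m}{2m-1}\sigma$. Then for each choice of sign,
\[
0<\limsup_{t\to0}\frac{\pm\, b(p,q,t)}{\Lambda^{n-\frac12}\,I(\gamma\Lambda)\,e^{-\sigma\Lambda}}<\infty .
\]
\end{thm}

The function $I$ is bounded, satisfies $I(\tau)\geq c\tau^{-(n-1)/2}$ for $\tau\geq1$ (Lemma \ref{order of a}), and tends to the volume of $\mathcal A\cap\{\ex=0\}$ as $\tau\to\infty$. Therefore:

\begin{cor}
On any complete manifold and for any $p\neq q$,
\[
\limsup_{t\to0}\,t^{\frac1{2m-1}}\ln|b(p,q,t)|=-\sigma\, d(p,q)^{\frac{2m}{2m-1}},
\]
and $b(p,q,t)$ changes sign infinitely often as $t\to0$. Moreover, $\limsup_{t\to0}\Lambda^{1/2}|b|/\EE$ is positive if and only if the minimizing geodesics from $p$ to $q$ cover a subset of $\mathcal A$ of positive volume.
\end{cor}

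The proofs express $b$ as a saddle point integral of the Green's function of $-\Delta+k^2$ for complex $k$. In Section 2 we estimate this Green's function by truncating the wave representation, an idea taken from \cite{CGT} and \cite{Si}. Section 3 contains the upper bounds. In Section 4 we obtain lower bounds by using harmonic measure to pass from real $k$, where the Green's function is positive, to the saddle points. Related complex-analytic arguments were used for heat kernel upper bounds in \cite{CS}. Theorem \ref{exact} is proved in Section 5, where we adapt Molchanov's method \cite{Mo} of integrating over intermediate points. The examples for Theorem \ref{optimal} are in the Appendix.

\section{Estimates for the Green's function}

\subsection{On-diagonal quantities}
Recall that $H(p,p,s)$ is nonincreasing in $s$. So $J_p(\delta)$ is nonincreasing, while a change of variable shows that $\delta^{2n}J_p(\delta)$ is nondecreasing. Thus
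\begin{equation}\label{doubling}
J_p(\delta')\leq\max\{1,\delta/\delta'\}^{2n}J_p(\delta).
\end{equation}
We write $\JJ(\delta)=\sqrt{J_p(\delta)J_q(\delta)}$.

\begin{lem}\label{J}
If $Ric\geq-\rho^{-2}$ on $B(p,4\rho)$, then $J_p(\delta)\leq C(n)/V_p(\min\{\delta,\rho\})$. In particular, on any $M$ we have $J_p(\delta)\leq C\delta^{-n}$ for $\delta\leq1$, locally uniformly in $p$.
\end{lem}

\begin{proof}
We may assume $\delta\leq\rho$. For $s\leq\rho^2$ and $y\in B(p,\sqrt s)$, the local Harnack inequality of \cite{LY} gives $H(p,p,s)\leq C(n)H(p,y,2s)$. Integrating in $y$ gives $H(p,p,s)\leq C(n)/V_p(\sqrt s)$. By volume comparison and monotonicity,
\[
H(p,p,\delta^2s)\leq C(n)\max\{1,s^{-n/2}\}/V_p(\delta)\quad\text{for all }s>0,
\]
and the lemma follows.
\end{proof}

If $F$ is an even Schwartz function, then by elliptic regularity $F(\sqrt{-\Delta})$ has a smooth kernel $K_F$, which depends continuously on $F$.

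\begin{lem}\label{multiplier}
For every $\delta>0$, $|K_F(p,q)|\leq\JJ(\delta)\sup_{\xi\in\R}(1+\delta^2\xi^2)^n|F(\xi)|$.
\end{lem}

\begin{proof}
Let $h_p=H(p,\cdot,\epsilon)$. Then
\[
\|(1-\delta^2\Delta)^{-n/2}h_p\|_2^2=\frac1{(n-1)!}\int_0^\infty s^{n-1}e^{-s}H(p,p,\delta^2s+2\epsilon)\,ds\leq J_p(\delta).
\]
By the spectral theorem, the stated bound holds for $\langle F(\sqrt{-\Delta})h_p,h_q\rangle$. This is the kernel associated with $F(\xi)e^{-2\epsilon\xi^2}$, evaluated at $(p,q)$. Let $\epsilon\to0$.
\end{proof}

\subsection{Off-diagonal decay}
For $\Re k>0$ let $G_k$ be the kernel of $(-\Delta+k^2)^{-1}$. We have $G_{\bar k}=\overline{G_k}$, and $G_k=\int_0^\infty e^{-k^2s}H\,ds>0$ for real $k$.

\begin{lem}\label{green}
Off the diagonal, $G_k(p,q)$ is smooth in $(p,q)$ and holomorphic in $k$. If $|k|d\geq4$, then
\[
|G_k(p,q)|\leq\frac{C(n)}{|k|\Re k}\,e^{-d\Re k}\JJ(1/|k|).
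\]
\end{lem}

\begin{proof}
We use $(\xi^2+k^2)^{-1}=k^{-1}\int_0^\infty e^{-ks}\cos(s\xi)\,ds$. Given $0<\delta\leq d/4$, choose a smooth $\chi$ with $\chi=0$ for $s\leq d-3\delta$, $\chi=1$ for $s\geq d-2\delta$, and $|\chi^{(j)}|\leq C_j\delta^{-j}$. Then
\[
F(\xi)=\frac1k\int_0^\infty\chi(s)e^{-ks}\cos(s\xi)\,ds
\]
is an even Schwartz function depending holomorphically on $k$. On a complete manifold the kernel of $\cos(s\sqrt{-\Delta})$ is supported in $\{d(x,y)\leq|s|\}$, see \cite{CGT}. Hence $G_k=K_F$ near $(p,q)$, which proves the first assertion. Now take $\delta=1/|k|$. Integration by parts gives
\[
(1+\delta^2\xi^2)^n|F(\xi)|\leq\frac1{|k|}\int_0^\infty\big|(1-\delta^2\partial_s^2)^n(\chi e^{-ks})\big|ds
\leq\frac{C(n)}{|k|}\int_{d-3\delta}^\infty e^{-s\Re k}ds,
\]
and Lemma \ref{multiplier} applies.
\end{proof}

\section{Decay estimates for the fundamental solution}

\subsection{A saddle point formula}
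All our statements are invariant under scaling of the metric. So from now on, when $p\neq q$ we normalize $d(p,q)=1$. Define
\[
a(k)=2ke^{k}G_k(p,q),\qquad \kappa=(2mt)^{-\frac1{2m-1}}=(2m)^{-\frac1{2m-1}}\Lambda,
\]
and put $w_0=e^{i\theta}$, $\alpha=\cos\theta$. Note that $\alpha\kappa=\gamma\Lambda$, and that $r$ is comparable to $1/\kappa$ when $\kappa\geq1$. By Lemma \ref{green} and (\ref{doubling}),
\begin{equation}\label{bound a}
|a(k)|\leq C(n)\frac{\JJ(1/|k|)}{\Re k}\leq C(n)\Big(1+\frac{|k|}R\Big)^{2n}\frac{\JJ(1/R)}{\Re k}\qquad(|k|\geq4,\ R>0).
\end{equation}
We regard $t$ as a function of $\kappa$ and write
\begin{equation}\label{def beta}
b(p,q,t)=\kappa^{1/2}e^{-\sigma\Lambda}\beta(\kappa).
\end{equation}

\begin{lem}\label{saddle}
Let $\omega=(1-\frac1{2m})\sin\theta>0$. For $\alpha\kappa\geq4$,
\begin{equation}\label{formula}
\beta(\kappa)=\frac{\sqrt\kappa}\pi\Re\Big(e^{-i\omega\kappa}\int_{-\sin\theta}^\infty e^{-\kappa\phi(\eta)}a\big(\kappa(w_0+i\eta)\big)\,d\eta\Big),
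\end{equation}
where $\phi$ is a polynomial depending only on $m$, which satisfies
\begin{equation}\label{phase}
\phi(\eta)=\tfrac{2m-1}2\bar w_0\eta^2+O(\eta^3)\ \text{ as }\eta\to0,\qquad \Re\phi(\eta)\geq c(m)\eta^2\ \text{ for }\eta\geq-\sin\theta.
\end{equation}
\end{lem}

\begin{proof}
For $\lambda\geq0$ we have
\[
e^{-t\lambda^m}=\frac1{2\pi i}\int_{\Re k=\alpha\kappa}e^{-t(-k^2)^m}\frac{2k\,dk}{k^2+\lambda}.
\]
This follows from the residue theorem in the strip $|\Re k|\leq\alpha\kappa$, because the integrand is odd. Substitute $-\Delta$ for $\lambda$. By Lemmas \ref{J} and \ref{green}, the resulting integral of kernels converges uniformly near $(p,q)$. Setting $k=\kappa w$, we get
\[
b(p,q,t)=\frac\kappa{2\pi i}\int_{\Re w=\alpha}e^{-\kappa\Phi(w)}a(\kappa w)\,dw,\qquad \Phi(w)=w+\frac{(-w^2)^m}{2m}.
\]
Since $w_0^{2m-1}=(-1)^{m-1}$, we have
\[
\Phi'(w_0)=0,\qquad \Phi''(w_0)=-(2m-1)\bar w_0,\qquad \kappa\Phi(w_0)=\sigma\Lambda+i\omega\kappa.
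\]
The two halves of the line give conjugate contributions. This proves (\ref{formula}) and the first part of (\ref{phase}), with $\phi(\eta)=\Phi(w_0+i\eta)-\Phi(w_0)$.

At a critical point of $\Re\Phi$ along the line $\Re w=\alpha$, the number $w^{2m-1}$ is real. So $\arg w=j\pi/(2m-1)$ with $|j|\leq m-1$. Hence $|w|\leq1$, with equality only at $w_0$ and $\bar w_0$, and $\Re\Phi(w)\geq\alpha(1-|w|^{2m-1}/2m)$. At infinity $\Re\Phi\sim|w|^{2m}/2m$. Therefore $w_0$ is the only minimum point on the closed upper half of the line. It is nondegenerate, and the second part of (\ref{phase}) follows.
\end{proof}

\subsection{Upper bounds}

\begin{proof}[Proof of Theorem \ref{general} and Theorem \ref{main} (i)]
Suppose $\gamma\Lambda<4$, which includes the case $p=q$. Lemma \ref{multiplier} with $F(\xi)=e^{-t\xi^{2m}}$ gives $|b|\leq C\JJ(t^{1/2m})\leq C\JJ(r)$, as required. If $\gamma\Lambda=\alpha\kappa\geq4$, then Lemma \ref{saddle} and (\ref{bound a}) with $R=\kappa$ give
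\[
|b|\leq Ce^{-\sigma\Lambda}\JJ(1/\kappa)\int_{\R}(1+|\eta|)^{2n}e^{-c\kappa\eta^2}d\eta\leq C\Lambda^{-1/2}e^{-\sigma\Lambda}\JJ(r),
\]
where $C=C(n,m)$. The second estimate of Theorem \ref{general} follows from Lemma \ref{J}. When $Ric\geq0$ we take $\rho=\infty$ and use $V_p(r)\geq(1+\Lambda)^{-n/2m}V_p(t^{1/2m})$ to obtain (\ref{upper}).
\end{proof}

\section{Lower bounds for the fundamental solution}

\subsection{Two lemmas on holomorphic functions}
We use the two-constants theorem, see \cite{Ra}: if $f$ is holomorphic on a neighborhood of the closure of a bounded domain, $|f|\leq B_1$ on a boundary set of harmonic measure $\lambda$ at $z$, and $|f|\leq B_2$ on the rest of the boundary, then $|f(z)|\leq B_1^\lambda B_2^{1-\lambda}$.

Let $\Sigma_N=\{w:|\arg w|\leq\theta,\ N^{-1}\leq|w|\leq N\}$ for $N\geq2$.

\begin{lem}\label{to the ray}
There are numbers $\epsilon_N>0$, depending only on $N$ and $m$, with $\epsilon_N\to0$ as $N\to\infty$, such that the following holds. If $|a|\leq B\,a(R)$ on $R\Sigma_N$, then $|a(R'w_0)|\geq B^{-\epsilon_N}a(R)$ for some $R'\in[R/N,NR]$.
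\end{lem}

\begin{proof}
Let $\lambda_N$ be the harmonic measure at $1$ of the two circular sides of $\Sigma_N$. Then $0<\lambda_N<1$ and $\lambda_N\to0$. By symmetry, $|a|$ has the same maximum $A$ on the two straight sides of $R\Sigma_N$. So $a(R)\leq(Ba(R))^{\lambda_N}A^{1-\lambda_N}$. Take $\epsilon_N=\lambda_N/(1-\lambda_N)$.
\end{proof}

No asymptotic expansion of $a$ is available in general. The next lemma shows that polynomial growth alone is enough to evaluate (\ref{formula}) at suitable times.

\begin{lem}\label{oscillation}
Let $P>0$ and let $R$ be sufficiently large, depending only on $m$ and $P$. Suppose $A=|a(Rw_0)|>0$ and
\[
|a(k)|\leq A|k|^P\quad\text{whenever}\quad\alpha R/2\leq\Re k\leq2\alpha R .
\]
Then there are $\kappa_+,\kappa_-\in[R/2,2R]$ such that $\pm\beta(\kappa_\pm)\geq c(m)A$.
\end{lem}

\begin{proof}
\textbf{Step 1:} We find a disc on which $a$ is almost constant. Start with $S=R$. As long as there is $S'$ with $|S'-S|\leq R^{9/10}$ and $|a(S'w_0)|>2|a(Sw_0)|$, replace $S$ by $S'$. After $j\leq R^{1/10}/4$ steps we have $|S-R|\leq R/4$, hence $2^j\leq(2R)^P$. So for large $R$ the process stops at some $S$ with $|S-R|\leq R/4$. Put $B=|a(Sw_0)|\geq A$.

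On the disc $|k-Sw_0|\leq R^{9/10}$ we have $|a|\leq B(2R)^P$, and on one of its diameters we have $|a|\leq2B$. In either half disc, the harmonic measure of the semicircle is $O(R^{-1/10})$ at points within $R^{4/5}$ of the center. Thus $|a|\leq3B$ for $|k-Sw_0|\leq R^{4/5}$, if $R$ is large. Cauchy's estimate now gives
\begin{equation}\label{constant}
|a(k)-a(Sw_0)|\leq CBR^{-1/5}\quad\text{for}\quad|k-Sw_0|\leq3R^{3/5}.
\end{equation}

\textbf{Step 2:} Let $\kappa\in[S,S+2\pi/\omega]$. By (\ref{phase}) and the growth assumption, the part $|\eta|>R^{-2/5}$ of (\ref{formula}) is $O(B\exp(-cR^{1/5}))$. For $|\eta|\leq R^{-2/5}$ we can use (\ref{constant}), and $\kappa\phi(\eta)=\frac{2m-1}2\kappa\bar w_0\eta^2+O(R^{-1/5})$. Evaluating the Gaussian integral,
\[
\beta(\kappa)=\sqrt{\frac2{(2m-1)\pi}}\,\Re\big(e^{-i\omega\kappa+i\theta/2}a(Sw_0)\big)+O(BR^{-1/5}).
\]
As $\kappa$ runs over the interval, the real part takes both values $B$ and $-B$.
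\end{proof}

\subsection{Manifolds with nonnegative Ricci curvature}

\begin{proof}[Proof of Theorem \ref{main} (ii)]
We may assume $\epsilon\leq1$. Let $R\geq1$ and $W=(V_p(1/R)V_q(1/R))^{-1/2}$. The Harnack inequality and the on-diagonal lower bound of \cite{LY} give, for $s>0$,
\[
H(p,q,R^{-2}+s)\geq\frac{H(p,p,R^{-2})}{(1+R^2s)^{n/2}}\,e^{-\frac1{4s}}\geq\frac{c(n)\,e^{-\frac1{4s}}}{(1+R^2s)^{n/2}V_p(1/R)} .
\]
If $|s-\frac1{2R}|\leq\frac14R^{-3/2}$, then $R^2s+\frac1{4s}=R+\frac{(2Rs-1)^2}{4s}\leq R+1$. Integrate over these $s$ in the formula for $G_R$, and use the symmetry in $p$ and $q$. This yields
\[
a(R)\geq c(n)R^{-\frac{n+1}2}W.
\]

Fix $N$ with $(n-1)\epsilon_N\leq\epsilon$. In the rest of the proof, constants depend only on $n,m,\epsilon$, and $R$ is large in terms of these. By Lemma \ref{J}, $\JJ(1/R)\leq CW$. So (\ref{bound a}) gives $|a|\leq CW/R\leq CR^{(n-1)/2}a(R)$ on $R\Sigma_N$. Lemma \ref{to the ray} provides $R'\in[R/N,NR]$ with
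\[
A:=|a(R'w_0)|\geq cR^{-\frac{n+1+\epsilon}2}W .
\]
For $\alpha R'/2\leq\Re k\leq2\alpha R'$, (\ref{bound a}) gives $|a(k)|\leq C(|k|/R)^{2n}W/R\leq A|k|^{2n}$. By Lemma \ref{oscillation}, there are $\kappa_\pm\in[R/2N,2NR]$ with $\pm\beta(\kappa_\pm)\geq cA$. At the corresponding times, (\ref{def beta}) and volume doubling give
\[
\pm b\geq c\Lambda^{-\frac{n+\epsilon}2}\EE\geq\Lambda^{-\frac n2-\epsilon}\EE .
\]
Given $T$, choose $R$ so that $\kappa=R/2N$ corresponds to $t=T$. The two times then lie in $[(2N)^{2-4m}T,T]$. It remains to take $Q\geq(2N)^{4m-2}$ so large that $T\leq1/Q$ makes $R$ as large as required.
\end{proof}

\section{Small time behavior on arbitrary complete manifolds}

In this section constants may depend on $M,p,q$, and on an angle $\theta'<\pi/2$. We always take $|\arg k|\leq\theta'$ and $|k|$ large.

\subsection{The Green's function away from the cut locus}
Let $x\in M$, let $K$ be a compact set disjoint from $x$ and its cut locus, and write $\rho=d(x,z)$. We use the following known expansion, valid on any complete manifold \cite[Theorem 3.1]{Lu}. There are smooth functions $u_j$, with $u_0>0$, such that for every $l\geq 1$,
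\begin{equation}\label{expansion}
\Big|H(x,z,s)-e^{-\rho^2/4s}\sum_{j<l}u_j(z)s^{j-\frac n2}\Big|\leq C_l\,s^{l-\frac n2}e^{-\rho^2/4s}\qquad(z\in K,\ 0<s\leq1).
\end{equation}
If $l\geq n/2$ this also holds for $s\geq1$, since $H$ is bounded there.

\begin{lem}\label{local}
There is a smooth positive function $u$ such that, uniformly for $z\in K$,
\[
G_k(x,z)=(u(z)+o(1))\,k^{\frac{n-3}2}e^{-k\rho}\quad\text{as }|k|\to\infty .
\]
\end{lem}

\begin{proof}
Let $\nu=j+1-n/2$ and $g_j(k)=2(\rho/2k)^\nu K_\nu(k\rho)$, where $K_\nu$ is the modified Bessel function. For real $k$, $g_j(k)=\int_0^\infty s^{j-n/2}e^{-k^2s-\rho^2/4s}ds$. In the right half plane $K_\nu(\zeta)\sim\sqrt{\pi/2\zeta}\,e^{-\zeta}$, so $g_j(k)\sim c_j(\rho)k^{(n-3)/2-j}e^{-k\rho}$ with $c_j>0$. Consider
\[
D_l(k)=e^{k\rho}\Big(G_k(x,z)-\sum_{j<l}u_j(z)g_j(k)\Big),\qquad l\geq n/2 .
\]
By (\ref{expansion}), $D_l=O(k^{n-l})$ for real $k$. Fix $\theta''\in(\theta',\pi/2)$. By Lemmas \ref{J} and \ref{green}, $D_l=O(|k|^n)$ for $|\arg k|\leq\theta''$. In the domain $\{R/2<|k|<2R,\ 0<\arg k<\theta''\}$, the real side has harmonic measure at least $\lambda=\lambda(\theta',\theta'')>0$ at the points with $|k|=R$ and $0<\arg k\leq\theta'$. By the two-constants theorem and symmetry, $D_l=O(|k|^{n-\lambda l})$ for $|\arg k|\leq\theta'$. Choose $l$ large.
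\end{proof}

\subsection{Arbitrary pairs of points}

\begin{lem}\label{order of a}
We have $|a(k)|\leq C|k|^{n-1}I(\Re k)$. For large real $\tau$,
\[
a(\tau)\geq c\tau^{n-1}I(\tau),\qquad I(\tau)\geq c\tau^{-\frac{n-1}2}.
\]
\end{lem}

\begin{proof}
The compact set $Z=\mathcal A\cap\{\ex=0\}$ consists of interior points of minimizing geodesics from $p$ to $q$. Choose an open neighborhood $O$ of $Z$ and a compact neighborhood $K$ of $\overline O$ which avoids $p$, $q$ and their cut loci. On $\mathcal A\setminus O$ we have $\ex\geq c_0>0$. On $O$ the function $\ex$ is smooth and nonnegative, so it vanishes to second order along a minimizing geodesic. Integrating over a tube of radius $\tau^{-1/2}$ around the middle of this geodesic gives the lower bound for $I$. In particular, terms of size $\tau^Ce^{-c_0\tau}$ are negligible compared with $I(\tau)$.

Take $\chi\in C_0^\infty(B(p,2/3))$ with $\chi=1$ near $\overline{B(p,1/3)}$. The function $v=G_k(\cdot,q)$ solves $\Delta v=k^2v$ in $B(p,1)$. Applying the resolvent to $(-\Delta+k^2)(\chi v)$ gives
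\[
G_k(p,q)=-\int_{\mathcal A}G_k(p,z)\big(2\langle\n\chi,\n v\rangle+v\Delta\chi\big)(z)\,dz .
\]
By interior elliptic estimates, $|\n v(z)|\leq C|k|\sup_{B(z,1/|k|)}|v|$ on $\mathcal A$. Use Lemma \ref{local} for $z\in O$, and Lemmas \ref{J} and \ref{green} for $z\notin O$. We obtain
\[
|G_k(p,q)|\leq Ce^{-\Re k}\big(|k|^{n-2}I(\Re k)+|k|^{2n}e^{-c_0\Re k}\big),
\]
which proves the upper bound. For real $\tau$, the resolvent identity, positivity and Lemma \ref{local} give
\[
G_\tau(p,q)\geq(2\tau+1)\int_MG_\tau(p,z)G_{\tau+1}(z,q)\,dz\geq c\tau^{n-2}e^{-\tau}\int_{\mathcal A\cap O}e^{-\tau\ex(z)}dz .
\]
The last integral is at least $I(\tau)/2$ for large $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
By (\ref{def beta}), we must show that
\[
0<\limsup_{\kappa\to\infty}\frac{\pm\beta(\kappa)}{\kappa^{n-1}I(\alpha\kappa)}<\infty .
\]
By (\ref{bound a}) and Lemma \ref{J}, $|a(k)|\leq C|k|^n$ on the whole half plane $\Re k\geq4$. So the part $\eta>1$ of (\ref{formula}) is $O(e^{-c\kappa})$. On the remaining part Lemma \ref{order of a} applies, and we get $|\beta(\kappa)|\leq C\kappa^{n-1}I(\alpha\kappa)$.

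The function $I$ is nonincreasing. There are a constant $C$ and arbitrarily large $R$ with $I(\alpha R/4)\leq CI(R)$, since otherwise $I$ would decay faster than every power. For these $R$, Lemma \ref{order of a} gives $|a|\leq Ca(R)$ on $R\Sigma_2$. By Lemma \ref{to the ray}, there is $R'\in[R/2,2R]$ with $|a(R'w_0)|\geq cR^{n-1}I(R)\geq c'>0$. Lemma \ref{oscillation} with $P=n+1$ now yields $\kappa_\pm\in[R/4,4R]$ such that
\[
\pm\beta(\kappa_\pm)\geq cR^{n-1}I(R)\geq c\,\kappa_\pm^{n-1}I(\alpha\kappa_\pm).\qedhere
\]
\end{proof}

\section*{Appendix}

We prove Theorem \ref{optimal}. Both examples are smoothed doubles of convex sets.

Let $\Omega\subset\R^n$ be a closed convex domain which contains an open cone and has smooth nonempty boundary, with outer unit normal $\nu$. Given $\ell>0$, take a smooth U-shaped convex plane curve $(c_1(s),c_2(s))$ of unit speed, with $c_1(s)=s$ for $s\leq0$ and $c_1(s)=\ell-s$ for $s\geq\ell$. Let $M\subset\R^{n+1}$ be the union of the two sheets $\Omega\times\{c_2(0)\}$, $\Omega\times\{c_2(\ell)\}$ and the rim
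\[
\{(z+c_1(s)\nu(z),\,c_2(s)):\ z\in\partial\Omega,\ 0\leq s\leq\ell\}.
\]
This is a smooth complete noncompact convex hypersurface. It has nonnegative sectional curvature and maximal volume growth. The metric of the rim is $ds^2+|dz+c_1(s)d\nu|^2$. Hence, if $p$ and $q$ are the two copies of an interior point $o\in\Omega$, then
\[
d(p,q)=2\operatorname{dist}(o,\partial\Omega)+\ell,
\]
and each point of $\partial\Omega$ nearest to $o$ determines a minimizing geodesic from $p$ to $q$.

\medskip
\noindent\textbf{Example 1.} Choose $\Omega$ to contain the unit ball about $o$, with $\partial\Omega$ containing an open cap of its boundary sphere, and let $\ell=1/2$. The minimizing geodesics through this cap cover a subset of $\mathcal A$ with nonempty interior. So $I$ is bounded below by a positive constant. As $t\to0$, $\EE$ is comparable to $\Lambda^ne^{-\sigma\Lambda}$. Thus Theorem \ref{optimal} (i) follows from Theorem \ref{exact}.

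\medskip
\noindent\textbf{Example 2.} Fix $Q>1$ and $\delta'>0$, and let $S=\{\tau w_0:1\leq\tau\leq Q\}$. We shape $\partial\Omega$ so that the contributions of different paths from $p$ to $q$ nearly cancel.

\smallskip
\textbf{Step 1:} \emph{There is a smooth $E:\R\to\R$ with $\min E=0$, $E''\leq4$, $E''=4$ outside a compact set, and}
\[
\Big|\int_\R e^{-wE(Y)}dY\Big|<\delta'\quad\text{for all }w\in S .
\]

Fix $0<h<\pi/Q$. The map $w\mapsto z=e^{-hw}$ takes $S$ bijectively onto an arc $S'$ in the open lower half plane. We claim that polynomials with nonnegative coefficients are dense in $C(S',\mathbb C)$. If not, the Hahn-Banach theorem gives a nonzero complex measure $\mu$ on $S'$ with $m_j=\Re\int z^jd\mu\geq0$ for all $j\geq0$. The function
\[
f(\zeta)=\int\frac{d\mu(z)}{1-z\zeta}+\int\frac{d\bar\mu(z)}{1-\bar z\zeta}
\]
is holomorphic outside two disjoint arcs which miss the real axis. It vanishes at infinity, and its Taylor series at $0$ is $2\sum m_j\zeta^j$. By Pringsheim's theorem, a power series with nonnegative coefficients and finite radius of convergence has a singularity on the positive axis. So this series is entire, and all $m_j$ vanish by Liouville's theorem. But polynomials with real coefficients are dense in $C(S',\mathbb C)$, by Mergelyan's theorem on the union of $S'$ and its conjugate arc, followed by symmetrization. Hence $\mu=0$, a contradiction.

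Now take a smooth even staircase function $E_0\geq0$ of linear growth, with $E_0''\leq4$, which is constant on an interval at each height $jh$, $j\geq0$. Lengthening an interval at height $jh$ by $\ell_j\geq0$ adds $\ell_jz^j$ to $\int e^{-wE_0}dY$. By the claim, finitely many such changes make this integral smaller than $\delta'/2$ in modulus on $S$. Finally, increase the second derivative smoothly to $4$ for large $|Y|$. This only increases the function, and it changes the integral by less than $\delta'/2$ if done far enough out.

\smallskip
\textbf{Step 2:} \emph{The manifolds.} The function $U(Y)=Y^2-E(Y)/2$ is convex, with bounded first and second derivatives. For large $R$, let $M_R$ be the smoothed double of
\[
\Omega=\{(x,y)\in\R\times\R^{n-1}:\ x\geq R^{-1}U(\sqrt R\,y_1)\},
\]
with $o=(\frac12,0)$ and $\ell=R^{-2}$. We use coordinates $(s,y)$, where $|s|=x-R^{-1}U(\sqrt Ry_1)$, with $s<0$ on the sheet of $p$ and $s>0$ on the sheet of $q$. We absorb the rim by compressing, along the normal geodesics, its union with the two adjacent collars of width $1/2R$. This identifies $M_R$, by a bi-Lipschitz map, with $\R^n$ carrying a metric uniformly within $O(R^{-1/2})$ of $ds^2+dy^2$. For $|s|\geq1/R$ it is still the flat metric of the sheets.

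Put $X=Rs$, $Y=\sqrt R\,y\in\R^{n-1}$, and
\[
\rho=\Big(\big(\tfrac12+R^{-1}(X-U(Y_1))\big)^2+R^{-1}|Y|^2\Big)^{1/2},
\]
which is the distance to $p$ when $X\leq-1$. As $R\to\infty$, locally uniformly,
\[
R(\rho-\tfrac12)\to X+|Y|^2-U(Y_1).
\]
Moreover, since $U$ has linear growth, $R(\rho-\frac12)\geq|Y|-C$ for bounded $X$ and large $R$. Taking $X=0$ and using $\min E=0$, we see that $d(p,q)=1+o(1/R)$.

\smallskip
\textbf{Step 3:} \emph{Locally uniformly for $\Re w>0$, the function $a$ of $M_R$ satisfies}
\begin{equation}\tag{A}\label{limit}
R^{-\frac{n-1}2}a(Rw)\to\Big(\frac w\pi\Big)^{n-1}\int_{\R^{n-1}}\varphi^2\,dY,\qquad\varphi(Y)=e^{-w(|Y|^2-U(Y_1))}.
\end{equation}

Since $d=1+o(1/R)$, we may ignore the normalization $d=1$. Let $k=Rw$ with $w$ in a compact set. The Euclidean Green's function of $-\Delta+k^2$ satisfies
\[
\Gamma(\rho)\sim\frac1{2k}\Big(\frac k{2\pi\rho}\Big)^{\frac{n-1}2}e^{-k\rho},\qquad\Gamma'(\rho)\sim-k\Gamma(\rho)\qquad(|k|\rho\to\infty).
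\]
Let $u=\Gamma(\rho)$ and $\Gamma_0=\Gamma(\frac12)$. By Step 2 and dominated convergence, in $L^2(dXdY)$ on each slab where $X$ is bounded,
\begin{equation}\tag{B}\label{slab}
u/\Gamma_0\to e^{-wX}\varphi,\qquad R^{-1}\n_{s,y}u/\Gamma_0\to(-we^{-wX}\varphi,\,0).
\end{equation}
Give $H^1(M_R)$ the norm $(\int|\n v|^2+R^2|v|^2)^{1/2}$, and let $\|\cdot\|_*$ be the dual norm. The operator $L=-\Delta+k^2:H^1\to H^{-1}$ has a uniformly bounded inverse, because $\bar wL$ is uniformly coercive.

Fix $N\geq2$ and a smooth $\chi$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Let $v_p=\chi(X-N)u$ and $v_q(s,y)=v_p(-s,y)$. Then $Lv_p=\delta_p+f_p$, where $f_p\in H^{-1}$ is supported in $-1\leq X\leq N+1$. Thus $v_p=G_k(p,\cdot)+L^{-1}f_p$, and similarly for $q$. Since $v_p=0$ near $q$, we have, with bilinear pairings,
\[
G_k(p,q)=-\langle f_p,G_k(q,\cdot)\rangle=-\langle f_p,v_q\rangle+\langle f_p,L^{-1}f_q\rangle .
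\]
Let $\zeta(X)$ be a fixed compactly supported cut-off equal to $1$ near $[-1,N+1]$. For $\psi\in H^1$,
\[
\langle f_p,\psi\rangle=\int\langle\n v_p,\n(\zeta\psi)\rangle+k^2v_p\zeta\psi .
\]
Here replace the metric by the Euclidean one, and $u$ by its limit (\ref{slab}). With $D=R^{(3-n)/4}|\Gamma_0|$, we find that $\|f_p-f^0\|_*=o(D)$ as $R\to\infty$, where
\[
f^0=R^2\Gamma_0\,\varphi(Y)\,e^{-wX}(2w\chi'-\chi'')(X-N).
\]
Also $\|f^0\|_*\leq CR^{-1}\|f^0\|_2\leq CDe^{-N\Re w}$, with $C$ independent of $N$. The same estimates hold for $q$. Hence
\[
|\langle f_p,L^{-1}f_q\rangle|\leq(Ce^{-2N\Re w}+o(1))D^2.
\]
On the support of $f^0$ we have $v_q/\Gamma_0\to e^{wX}\varphi$, and $\int(2w\chi'-\chi'')=-2w$. Therefore
\[
-\langle f_p,v_q\rangle=2wR^{\frac{3-n}2}\Gamma_0^2\int\varphi^2dY+o(D^2).
\]
Let $R\to\infty$ and then $N\to\infty$. Since $\Gamma_0^2\sim(2k)^{-2}(k/\pi)^{n-1}e^{-k}$, this proves (\ref{limit}).

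\smallskip
\textbf{Step 4:} The integral in (\ref{limit}) equals $(\pi/2w)^{(n-2)/2}\int_\R e^{-wE}dY$. By Step 1, the limit in (\ref{limit}) is at most $C(n,Q)\delta'$ in modulus on a neighborhood of $S$. Let $\kappa\in[R,QR]$. In (\ref{formula}), use (\ref{limit}) for $\eta$ in a small fixed neighborhood of $0$. The remaining part tends to zero exponentially in $R$, by (\ref{bound a}), (\ref{phase}) and the bound $\JJ(1/R)\leq CR^n$ from Lemma \ref{J}. So for large $R$ we have $|\beta(\kappa)|\leq C\delta'\kappa^{(n-1)/2}$, with $C=C(n,m,Q)$. Since $V_p(r),V_q(r)\leq C(n)r^n$, it follows that
\[
|b|\leq C\delta'\Lambda^{n/2}e^{-\sigma\Lambda}\leq C(n,m,Q)\,\delta'\Lambda^{-n/2}\EE\qquad\text{for }R\leq\kappa\leq QR .
\]
Let $T$ be the time corresponding to $\kappa=R$. Then this range contains all $t\in[T/Q,T]$, and $T\leq1/Q$ for large $R$. Choosing $\delta'=\delta/C(n,m,Q)$ proves Theorem \ref{optimal} (ii). \qed

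\end{document}
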